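\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\ca}{\mathcal A}
\newcommand{\cac}{\mathcal C}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\bu}{\mathbf U}
\newcommand{\1}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the product L\'evy area of $q$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-Brownian motion; product L\'evy area; non-commutative rough paths}
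\subjclass[2020]{46L53, 60H05, 60L20}

\begin{abstract}
We give a short proof of the theorem of [A. Deya and R. Schott, On stochastic calculus with respect to $q$-Brownian motion, J. Funct. Anal., 2018], according to which the dyadic approximations of the $q$-Brownian motion converge, in operator norm, to a product L\'evy area. The proof rests on a Wick formula in which the crossings between two orthogonal families of variables are absorbed into a change of covariance.

No positivity is involved, so the result, originally stated for $q\in[0,1)$, is obtained for every $q\in(-1,1)$.
\end{abstract}

\maketitle

\section{Introduction: the $q$-Brownian motion and its area}\label{sec:intro}

The $q$-Brownian motion is a non-commutative process that links the free Brownian motion ($q=0$) to the classical one ($q\to1$). It was proposed by Frisch and Bourret \cite{FB}, constructed by Bo\.zejko and Speicher \cite{BSp}, and studied in detail by Bo\.zejko, K\"ummerer and Speicher \cite{BKS}.

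Let us first fix the framework. Throughout, $q\in(-1,1)$, and $\ca$ is a von Neumann algebra with a faithful normal tracial state $\vp$. The operator norm can be read off the moments \cite[Proposition 3.17]{NS}:
\begin{equation}\label{norm}
\|A\|=\lim_{r\to\infty}\vp\big((AA^\ast)^r\big)^{1/2r}\ ,\qquad A\in\ca\ .
\end{equation}
We write $\cp_2(m)$ for the set of partitions of $\{1,\ldots,m\}$ into pairs, which is empty when $m$ is odd. Two pairs \emph{cross} if exactly one point of the first lies between the two points of the second. The number of crossings of $\pi\in\cp_2(m)$ is denoted by $\Cr(\pi)$, and we agree that $0^0=1$.

\begin{definition}
A family of self-adjoint elements of $\ca$ is \emph{$q$-Gaussian} if any of its members $Z_1,\ldots,Z_m$ (repetitions allowed) satisfy the Wick formula
\begin{equation}\label{wick}
\vp(Z_1\cdots Z_m)=\sum_{\pi\in\cp_2(m)}q^{\Cr(\pi)}\prod_{\{a,b\}\in\pi}\vp(Z_aZ_b)\ .
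\end{equation}
A \emph{$q$-Brownian motion} ($q$-Bm) is a $q$-Gaussian family $\{X_t\}_{t\geq0}$ with $\vp(X_sX_t)=s\wedge t$.
\end{definition}

Such a process exists, and the law of $X_1$ is supported in $[-2/\sqrt{1-q},2/\sqrt{1-q}]$ (see \cite{BSp,BKS}). Applied with $|q|$ in place of $q$, this gives
\begin{equation}\label{kappa}
\sum_{\pi\in\cp_2(2r)}|q|^{\Cr(\pi)}\leq\ka^{2r}\ ,\qquad\text{where}\quad\ka:=\frac{2}{\sqrt{1-|q|}}\ .
\end{equation}
Apart from (\ref{norm}) and (\ref{kappa}), no result from the literature enters our proof.

From now on we fix a $q$-Bm $X$. For a real step function $f=\sum_j\lambda_j\1_{[0,t_j)}$, we set $X(f):=\sum_j\lambda_jX_{t_j}$. Three immediate consequences of the definition will be needed.

\begin{proposition}\label{prop:basic}
\emph{(i)} The $X(f)$ form a $q$-Gaussian family with covariance $\langle f,g\rangle_{L^2}$, and $\|X(f)\|\leq\ka\|f\|_{L^2}$.

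\noindent\emph{(ii)} For every finite-dimensional Euclidean space $E$, there is a $q$-Gaussian family $\{G(v)\}_{v\in E}$ in $\ca$ with covariance $\langle v,w\rangle$.

\noindent\emph{(iii)} If $Z,Z'$ are $q$-Gaussian vectors with the same covariance, then $\|P(Z)\|=\|P(Z')\|$ for every non-commutative polynomial $P$ with complex coefficients.
\end{proposition}

\begin{proof}
Formula (\ref{wick}) is multilinear, which together with (\ref{norm}) and (\ref{kappa}) gives (i). For (ii), embed $E$ isometrically into the step functions. For (iii), the moments in (\ref{norm}) are the same for $P(Z)$ and $P(Z')$.
\end{proof}

To solve equations such as $\dd Y_t=f(Y_t)\,\dd X_t\,g(Y_t)$ by the rough-path method of \cite{DS13}, one needs a \emph{product L\'evy area}. This amounts to defining
\[
\int_s^t(X_u-X_s)\,V\,\dd X_u
\]
for $V$ in the past of time $s$, with an operator-norm bound that depends on $V$ only through $\|V\|$. For $q=0$, such a bound follows from the Burkholder--Gundy inequality of Biane and Speicher \cite{BS}. For $q\neq0$, Donati-Martin \cite{donati} constructed an It\^o integral in $L^2(\vp)$, but an operator-norm inequality for it is still reported as unknown by Jekel, Kemp and Nikitopoulos \cite{JKN}.

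Deya and Schott \cite{DS18} avoided this obstacle, for $q\in[0,1)$, by estimating the moments of dyadic approximations directly, and they left the case $q<0$ open. More recently, Chandra, Hairer and Peev \cite{CHP} developed a rough-path theory for all $q\in(-1,1)$. They replace the operator norm by a stronger Banach algebra norm, so their results do not give a bound in terms of $\|V\|$.

Our aim is to give a short proof of the main theorem of \cite{DS18}, valid for all $q\in(-1,1)$. From that paper we keep the dyadic scheme, the reduction to two sums of products of increments, and the use of (\ref{norm}). The difference is that the moments of $V$ are never estimated term by term. For each pairing of the increments, we recognize the contribution of all the other variables as the trace of a product of correlated copies of the coefficients (Lemma \ref{lem:wick}). Each copy has the norm of the original, and the estimate follows.

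This device has several relatives. The positive definiteness of weights that count crossings between pairs of different colours underlies Gu\c t\u a's $q$-product \cite{guta}. Wick formulas whose terms involve traces of copies of an algebra appear in the work of Junge and Udrea \cite{JU}. Correlated copies are also the usual way to dilate the second quantization of \cite{BKS}. Finally, bounding a moment one pairing at a time is Buchholz's approach to Khintchine inequalities \cite{buchholz}.

The paper has three further sections. Section \ref{sec:setting} recalls the definition of a product L\'evy area, Section \ref{sec:main} contains the theorem and its proof, and Section \ref{sec:comparison} compares this proof with the original one.

\section{The rough-path setting}\label{sec:setting}

The following notions are those of \cite{DS13,DS18}.

\subsection{Filtration and tensor product}
Let $\ca_s$ be the norm closure of the unital algebra generated by $\{X_u\}_{u\leq s}$. The projective tensor product $\ca_s\hot\ca_s$ is the completion of $\ca_s\otimes\ca_s$ for the norm
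\[
\|\bu\|:=\inf\Big\{\sum\nolimits_j\|U_j\|\|V_j\|:\ \bu=\sum\nolimits_jU_j\otimes V_j\Big\}\ .
\]
Thus a bounded linear map $L:\ca_s\hot\ca_s\to\ca$ has norm at most $c$ as soon as $\|L[U\otimes V]\|\leq c\|U\|\|V\|$ for all $U,V\in\ca_s$. For $A\in\ca$, the rule $(U\otimes V)\sharp A:=UAV$ extends by linearity and continuity, with $\|\bu\sharp A\|\leq\|\bu\|\|A\|$.

\subsection{H\"older norms and the product L\'evy area}
Fix $T>0$ and $\ga\in(0,1/2)$. For a path $g$ in $\ca$, set $\delta g_{st}:=g_t-g_s$. For such a path, and for a family $L=(L_{st})_{s<t}$ of bounded linear maps $L_{st}:\ca_s\hot\ca_s\to\ca$, define
\[
\cn[g;\cac_1^\ga]:=\sup_{0\leq s<t\leq T}\frac{\|\delta g_{st}\|}{|t-s|^\ga}\ ,\qquad
\cn[L;\cac_2^{2\ga}]:=\sup_{0\leq s<t\leq T}\frac{\|L_{st}\|}{|t-s|^{2\ga}}\ .
\]

\begin{definition}\label{def:area}
Such a family $\X^2$ is a \emph{product L\'evy area} above $X$ if $\cn[\X^2;\cac_2^{2\ga}]<\infty$, if each $\X^2_{st}$ takes its values in $\ca_t$, and if for all $s<u<t$ and $\bu\in\ca_s\hot\ca_s$,
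\begin{equation}\label{chen}
\X^2_{st}[\bu]-\X^2_{su}[\bu]-\X^2_{ut}[\bu]=(\bu\sharp\delta X_{su})\,\delta X_{ut}\ .
\end{equation}
\end{definition}

\subsection{Dyadic approximations}
For $n\geq0$, let $X^n$ be the linear interpolation of $X$ at the times $i2^{-n}$, $i\geq0$. Writing $\dot X^n$ for its derivative, we set
\[
\X^{2,n}_{st}[\bu]:=\int_s^t(\bu\sharp\delta X^n_{su})\,\dot X^n_u\,\dd u\ .
\]
These maps need not take their values in $\ca_t$, since $X^n_t$ anticipates slightly. Their convergence is understood with respect to the norm $\cn[\,\cdot\,;\cac_2^{2\ga}]$.

\section{Construction of the product L\'evy area}\label{sec:main}

For $q\in[0,1)$, the first assertion below is \cite[Theorem 3.1]{DS18}.

\begin{theorem}\label{theo:main}
Let $q\in(-1,1)$. There is a family $\X^{2,S}$ which, for every $T>0$ and every $\ga\in(0,1/2)$, is a product L\'evy area above $X$ and satisfies
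\[
\cn[X^n-X;\cac_1^\ga]\to0\qquad\text{and}\qquad\cn[\X^{2,n}-\X^{2,S};\cac_2^{2\ga}]\to0\ .
\]
Moreover, for $\ga\in[1/4,1/2)$,
\begin{equation}\label{rates}
\cn[X^n-X;\cac_1^\ga]\leq\ka\,2^{-n(1/2-\ga)}\ ,\qquad
\cn[\X^{2,n}-\X^{2,S};\cac_2^{2\ga}]\leq\frac{4\ka^2\,2^{-n(1-2\ga)}}{1-2^{2\ga-1}}\ .
\end{equation}
\end{theorem}

The integration and approximation results of \cite[Section 4]{DS13} hold in any $C^\ast$-algebra, so they now apply to the $q$-Bm with $q<0$ as well.

The proof uses two lemmas. The first one says that operators built from orthogonal variables can be inserted into the Wick formula at the sole cost of their norms.

\begin{lemma}\label{lem:wick}
Let $(Y_1,\ldots,Y_{2r},Z_1,\ldots,Z_d)$ be a $q$-Gaussian vector such that $\vp(Y_aZ_j)=0$ for all $a,j$. Let $B_k=P_k(Z)$, $1\leq k\leq 2r$, be polynomials in $Z=(Z_1,\ldots,Z_d)$ with complex coefficients. Then
\[
\big|\vp(Y_1B_1\cdots Y_{2r}B_{2r})\big|\leq\|B_1\|\cdots\|B_{2r}\|\sum_{\pi\in\cp_2(2r)}|q|^{\Cr(\pi)}\prod_{\{a,b\}\in\pi}|\vp(Y_aY_b)|\ .
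\]
\end{lemma}

\begin{proof}
Choose unit vectors $e_0,e_1\in\R^2$ with $\langle e_0,e_1\rangle=q$, and vectors $z_1,\ldots,z_d\in\R^d$ with $\langle z_i,z_j\rangle=\vp(Z_iZ_j)$. For $\pi\in\cp_2(2r)$ and $1\leq k\leq2r$, consider the unit vector
\[
\xi^\pi_k:=\bigotimes_{\{a<b\}\in\pi}e_{\1\{a\leq k<b\}}\ \in(\R^2)^{\otimes r}\ .
\]
It records, for each pair $\{a<b\}$ of $\pi$, whether $B_k$ stands between $Y_a$ and $Y_b$. Hence $\langle\xi^\pi_k,\xi^\pi_l\rangle=q^{c_\pi(k,l)}$, where $c_\pi(k,l)$ is the number of pairs of $\pi$ that enclose exactly one of $B_k,B_l$. With $G$ as in Proposition \ref{prop:basic}(ii), set $Z^{\pi,k}_j:=G(z_j\otimes\xi^\pi_k)$, so that
\begin{equation}\label{cov}
\vp\big(Z^{\pi,k}_iZ^{\pi,l}_j\big)=q^{c_\pi(k,l)}\,\vp(Z_iZ_j)\ .
\end{equation}
We claim that
\begin{multline}\label{insertion}
\vp\big(Y_1P_1(Z)\cdots Y_{2r}P_{2r}(Z)\big)\\
=\sum_{\pi\in\cp_2(2r)}q^{\Cr(\pi)}\Big(\prod_{\{a,b\}\in\pi}\vp(Y_aY_b)\Big)\,\vp\big(P_1(Z^{\pi,1})\cdots P_{2r}(Z^{\pi,2r})\big)\ .
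\end{multline}
Both sides are linear in each $P_k$, so it is enough to check this for monomials. Expand the left-hand side by (\ref{wick}). By orthogonality, a contributing pairing is the union of a pairing $\pi$ of the letters $Y$ and a pairing $\sigma$ of the letters $Z$. A pair of $\sigma$ that joins a letter of $B_k$ to a letter of $B_l$ crosses exactly $c_\pi(k,l)$ pairs of $\pi$, and (\ref{cov}) attaches precisely the factor $q^{c_\pi(k,l)}$ to it. For fixed $\pi$, the sum over $\sigma$ is therefore the Wick expansion of the last trace in (\ref{insertion}). This proves the claim.

Since $c_\pi(k,k)=0$, each vector $Z^{\pi,k}$ has the covariance of $Z$. By Proposition \ref{prop:basic}(iii), $\|P_k(Z^{\pi,k})\|=\|B_k\|$, and so the last trace in (\ref{insertion}) has modulus at most $\|B_1\|\cdots\|B_{2r}\|$.
\end{proof}

The second lemma turns this into square-root cancellation for the operator norm.

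\begin{lemma}\label{lem:sum}
Let $Y_i=X(f_i)$ and $Y'_i=X(f'_i)$, $1\leq i\leq N$, where the $2N$ step functions $f_i,f'_i$ are supported in $[s,\infty)$, mutually orthogonal, and of squared norm $h$. Then for every $V\in\ca_s$,
\[
\Big\|\sum_{i=1}^NY_iVY'_i\Big\|\leq\ka^2h\sqrt N\,\|V\|\ .
\]
\end{lemma}

\begin{proof}
By density, we can assume that $V$ is a polynomial in finitely many $X_u$, $u\leq s$. Then the $B_i:=VY'_i$ are polynomials in variables orthogonal to all the $Y_j$, and $\|B_i\|\leq\beta:=\ka\sqrt h\,\|V\|$. For $S:=\sum_iY_iB_i$, we have
\[
\vp\big((SS^\ast)^r\big)=\sum_{i_1,\ldots,i_{2r}}\vp\big(Y_{i_1}(B_{i_1}B_{i_2}^\ast)Y_{i_2}\cdots Y_{i_{2r-1}}(B_{i_{2r-1}}B_{i_{2r}}^\ast)Y_{i_{2r}}\big)\ .
\]
Apply Lemma \ref{lem:wick} to each term, the inserted operators being alternately $B_{i_{2k-1}}B^\ast_{i_{2k}}$ and $1$. Since $\vp(Y_iY_j)=h\1_{\{i=j\}}$, each pairing leaves $r$ free indices, and by (\ref{kappa}),
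\[
\vp\big((SS^\ast)^r\big)\leq\beta^{2r}(Nh)^r\sum_{\pi\in\cp_2(2r)}|q|^{\Cr(\pi)}\leq\big(\ka\beta\sqrt{Nh}\big)^{2r}\ .
\]
We conclude with (\ref{norm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
On $[0,T]$, the assertions for a given $\ga$ imply those for smaller $\ga$, so we assume $\ga\in[1/4,1/2)$. Fix $s<t$ and $n\geq0$, set $\ell:=t-s$ and $h:=2^{-n}$, and call \emph{cells} the intervals $[ih,(i+1)h)$.

\smallskip

\noindent\emph{Step 1: The path.} We have $\delta X^n_{st}=X(E_n\1_{[s,t)})$, where $E_n$ is the orthogonal projection of $L^2(\R_+)$ onto the functions that are constant on cells. The function $(1-E_n)\1_{[s,t)}$ vanishes outside two cells, and its squared norm on each of them is at most $h/4$. Proposition \ref{prop:basic}(i) thus gives
\begin{equation}\label{first}
\|\dot X^n_u\|\leq\frac{\ka}{\sqrt h}\ ,\qquad\|\delta X^n_{st}\|\leq\ka\sqrt\ell\ ,\qquad\|\delta(X^n-X)_{st}\|\leq\ka\sqrt{\ell\wedge h}\ .
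\end{equation}
The first bound in (\ref{rates}) follows.

\smallskip

\noindent\emph{Step 2: Two successive areas.} Let us show that
\begin{equation}\label{second}
\|\X^{2,n+1}_{st}-\X^{2,n}_{st}\|\leq4\ka^2\sqrt{\ell\,(\ell\wedge h)}\ .
\end{equation}
The first bound in (\ref{first}) yields $\|\X^{2,n}_{st}\|\leq\ka^22^{n-1}\ell^2$ for every $n$, which settles the case $\ell\leq h$. Assume $\ell>h$. Since $\X^{2,n}_{st}[U\otimes V]=U\,\X^{2,n}_{st}[1\otimes V]$, it is enough to bound
\[
\Delta:=(\X^{2,n+1}_{st}-\X^{2,n}_{st})[1\otimes V]\ ,\qquad V\in\ca_s\ ,\ \|V\|\leq1\ .
\]
Set $W:=X^{n+1}-X^n$. As in L\'evy's construction of Brownian motion, on the $i$-th cell we have $\dot X^n_u=Y_i/h$ and $W_u=\tau(u)Y'_i$, where $\tau(u):=\mathrm{dist}(u/h,\mathbb Z)$ and
\[
Y_i:=X_{(i+1)h}-X_{ih}\ ,\qquad Y'_i:=2X_{(i+1/2)h}-X_{ih}-X_{(i+1)h}\ .
\]
These variables are the images under $X$ of the indicator function and of the Haar function of the cell. They are therefore mutually orthogonal, with variance $h$. In particular, $\|W_u\|\leq\ka\sqrt h/2$. An integration by parts gives
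\begin{align*}
\Delta&=\int_s^t\big(\delta W_{su}V\dot X^{n+1}_u+\delta X^n_{su}V\dot W_u\big)\,\dd u\\
&=\delta X^n_{st}VW_t-W_sV\delta X^{n+1}_{st}+\int_s^tF_u\,\dd u\ ,\qquad F_u:=W_uV\dot X^{n+1}_u-\dot X^n_uVW_u\ .
\end{align*}
By (\ref{first}), the two boundary terms contribute at most $\ka^2\sqrt{\ell h}$ in total. Also $\|F_u\|\leq\frac{1+\sqrt2}{2}\ka^2\leq\frac54\ka^2$, so the two incomplete cells at the ends of $[s,t]$ contribute at most $\frac52\ka^2h\leq\frac52\ka^2\sqrt{\ell h}$. On a complete cell, $\int\tau=h/4$ and $\int\tau\dot\tau=0$, whence
\[
\int_{ih}^{(i+1)h}F_u\,\dd u=\tfrac14\big(Y'_iVY_i-Y_iVY'_i\big)\ .
\]
There are at most $\ell/h$ cells inside $[s,t]$. By Lemma \ref{lem:sum}, applied twice, they contribute at most $\frac12\ka^2\sqrt{\ell h}$. Adding the three contributions proves (\ref{second}).

\smallskip

\noindent\emph{Step 3: The limit.} The right-hand side of (\ref{second}) is at most $4\ka^2\ell^{2\ga}2^{-n(1-2\ga)}$, which is summable in $n$. So each $\X^{2,n}_{st}$ converges in norm to a linear map $\X^{2,S}_{st}$, and the second bound in (\ref{rates}) holds. As $\|\X^{2,0}_{st}\|\leq\ka^2\ell^2/2$, we also get $\cn[\X^{2,S};\cac_2^{2\ga}]<\infty$. Identity (\ref{chen}) holds for $(X^n,\X^{2,n})$ by additivity of the integral, and it passes to the limit.

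Finally, let $t_n:=2^{-n}\lfloor2^nt\rfloor$, which exceeds $s$ for large $n$. For $\bu\in\ca_s\hot\ca_s$, the element $\X^{2,n}_{st_n}[\bu]$ belongs to $\ca_t$. By (\ref{first}), it differs from $\X^{2,n}_{st}[\bu]$ by at most $\ka^2\sqrt\ell\,2^{-n/2}\|\bu\|$. Since $\ca_t$ is closed, $\X^{2,S}_{st}[\bu]\in\ca_t$.
\end{proof}

\section{Comparison with the original argument}\label{sec:comparison}

In \cite{DS18}, the counterpart of Lemma \ref{lem:sum} is first proved for $\bu=\sum_jU_j\otimes V_j$ with $U_j,V_j$ monomials. Every pairing is split into three sub-pairings, the crossings between different sub-pairings are discarded, and the remaining terms are resummed into a bound proportional to $\|\sum_jU_jV_j\|$. Discarding crossings is legitimate when all terms are non-negative, which explains the assumption $q\geq0$.

The same step also requires the coefficients of the monomials to be non-negative. The passage to complex coefficients is stated in \cite{DS18} without details, and the intermediate bound does not survive it. Indeed, take $s>0$ and $\bu=X_s\otimes1-1\otimes X_s$, so that $\sum_jU_jV_j=0$. If $Y,Y'$ are normalized increments over disjoint intervals after time $s$, and $A:=(\bu\sharp Y)Y'$, then (\ref{wick}) gives
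\[
\vp(AA^\ast)=2(1-q)s>0\ .
\]
The mixed crossings must therefore be retained. Identity (\ref{insertion}) retains them exactly, and for this reason it handles complex coefficients and negative $q$ with no extra work. It leads to a bound proportional to $\sum_j\|U_j\|\|V_j\|$, which is the one that the theorem requires.

\end{document}
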